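\documentclass[12pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{tikz-cd}
\usepackage[headings]{fullpage}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\et}{\textit{\'et}}
\newcommand{\set}{\textit{s\'et}}
\newcommand{\Shv}{\mathit{Shv}}
\newcommand{\cC}{{\mathscr C}}
\newcommand{\cF}{{\mathscr F}}
\newcommand{\cG}{{\mathscr G}}
\newcommand{\cO}{{\mathscr O}}
\newcommand{\cS}{{\mathscr S}}
\newcommand{\cT}{{\mathscr T}}
\newcommand{\cU}{{\mathscr U}}
\newcommand{\cX}{{\mathscr X}}
\newcommand{\cZ}{{\mathscr Z}}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\RZ}{RZ}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ch}{char}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
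\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Tame proper base change via flags of valuation rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
 We give a short proof of H\"ubner's theorem that, for a proper morphism of discretely ringed pseudoadic spaces of specialization characteristic~$p$, the tame higher direct images of a $p$-torsion sheaf commute with restriction to locally closed subspaces of the base.
 The argument takes place on the tame site itself and needs no models of the spaces involved.
 It applies to all torsion sheaves in any characteristic, and equally to the \'etale and the strongly \'etale topology.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let
\begin{equation} \label{square}
 \begin{tikzcd}
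  \cX' \ar[r,"\iota_\cX"] \ar[d,"f'"'] & \cX \ar[d,"f"] \\
  \cS' \ar[r,"\iota_\cS"']             & \cS
 \end{tikzcd}
\end{equation}
be a cartesian square of pseudoadic spaces in which~$f$ is proper.
A proper base change theorem gives conditions under which $Rf_*$ commutes with pullback along~$\iota_\cS$.
For the \'etale topology such theorems are due to Huber for analytic adic spaces (\cite{Hu96}, \S~4.4) and to Scholze for diamonds (\cite{Sch17}, \S~19).
For the tame topology on discretely ringed spaces, H\"ubner proved base change for $p$-torsion sheaves when~$\iota_\cS$ is a locally closed immersion and~$\cS$ has specialization characteristic $\ch^+(\cS)=p>0$ (\cite{Hue25}, Theorem~1.1).
She also showed that it fails for general~$\iota_\cS$.

The purpose of this article is to give a simpler proof of her theorem.
The assumptions involving~$p$ play no role in it, so we obtain the following statement.

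\begin{theorem} \label{main}
 Suppose that~\eqref{square} is a cartesian square of discretely ringed pseudoadic spaces, that~$f$ is proper, and that~$\iota_\cS$ is a locally closed immersion.
 Let~$\tau$ be the tame, the strongly \'etale, or the \'etale topology.
 Then the base change homomorphism
 \[
  \iota_\cS^* Rf_* \cF \longrightarrow Rf'_* \iota_\cX^* \cF
 \]
 is an isomorphism for all torsion sheaves~$\cF$ on~$\cX_\tau$.
\end{theorem}

The proof in \cite{Hue25} passes from the tame to the strongly \'etale site, which is the reason for the restriction to $p$-torsion.
It describes proper spaces in terms of schemes, using Nagata compactification, and retracts the strongly \'etale site onto a site of Riemann-Zariski morphisms.
By means of Temkin's theory of relative Riemann-Zariski spaces \cite{Tem11}, the resulting topos is identified with a limit of \'etale topoi of modifications.
Finally, proper base change for schemes is applied.
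We also use proper base change for schemes, but none of these structure and comparison theorems.

Here is an outline of our argument.
We have to show that $R^nf_*\cF$ vanishes at a point~$s$ if~$\cF$ vanishes on the fiber over~$s$.
By induction on~$n$ and Zorn's lemma we may assume that~$\cF$ is supported on the closure of a single geometric point $x \colon \Spa(L,L^+) \to \cX$.
This closure is the image of a topological space~$Q$, whose points are the flags $V \subseteq W$ of valuation rings of~$L$ such that $V \subseteq L^+$ and~$x$ extends to $\Spa(W,V)$.
By the valuative criterion, \emph{the space~$Q$ is the same for~$\cX$ and for~$\cS$}.
So a single local computation (Proposition~\ref{pi_vanishing}) proves the required vanishing for both $Q \to \cX$ and $Q \to \cS$, and the Leray spectral sequence then gives it for $\cX \to \cS$.

Several ingredients come from earlier work.
The reduction of base change to a vanishing statement on the Riemann-Zariski space of an algebraically closed field is the method of Huber and Scholze in the analytic case.
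That statement, Proposition~\ref{RZ_vanishing}, is essentially theirs (see \cite{Hu93} and \cite{Sch17}, \S~19).
Reductions to irreducible closed subsets are familiar from the affine analog of proper base change (\cite{Gab94}, \cite{Hu93}).
The retraction in Proposition~\ref{flag_vanishing} is an elementary counterpart of the one in \cite{Tem11} and \cite{Hue25}, \S~4.
The test spaces~$\cT_q$ of Section~\ref{sect_proper} occur in a proof in \cite{Hue25}, \S~3.3, and valuative criteria for non-analytic adic spaces are studied systematically in \cite{Bau26}.
We prove everything that we take from these sources.

\section{Setup and notation}

All Huber rings are discrete and all adic spaces are discretely ringed.
In this section we fix terminology and list the general facts that will be used.

A Huber pair $(A,A^+)$ is \emph{local} if~$A$ is a local ring and~$A^+$ is the preimage of a valuation ring of $A/\m_A$.
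Then~$A^+$ is local and $\m_A \subseteq \m_{A^+}$.
The valuation ring defines the \emph{closed point} of $\Spa(A,A^+)$, whose only open neighborhood is the whole space.
A homomorphism of local pairs respects the closed points if and only if it is local on both rings.

A pseudoadic space $\cX = (\underline{\cX},|\cX|)$ consists of an adic space and a convex, locally proconstructible subset (\cite{Hu96}, \S~1.10).
We call it \emph{affinoid} if~$\underline{\cX}$ is affinoid and~$|\cX|$ is proconstructible in it.
Of a proper morphism $\cX \to \cS$ we use three properties.
It is quasi-compact.
It is separated, i.e., the diagonal is closed in $|\cX \times_\cS \cX|$.
It is universally specializing, i.e., specializations lift along $|\cX \times_\cS \cT| \to |\cT|$ for all $\cT \to \cS$.
By the first two, $|\cX|$ is spectral if~$\cS$ is affinoid.

We fix $\tau \in \{t,\set,\et\}$.
An object of~$\cX_\et$ is a morphism $\cU \to \cX$ such that $\underline{\cU} \to \underline{\cX}$ is \'etale and~$|\cU|$ is open in the preimage of~$|\cX|$.
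It belongs to~$\cX_t$ (resp.~$\cX_\set$) if the residue field extensions at the points of~$|\cU|$ are tamely ramified (resp.\ unramified).
Coverings are the surjective families.
The tame and the unramified locus of an \'etale morphism are open (\cite{Hue21}, \S~4).

We call $\cU \in \cX_\tau$ \emph{standard} if~$|\cU|$ is the full preimage of~$|\cX|$ and $\underline{\cU} = \Spa(B,B^+)$ maps to an affinoid open subspace of~$\cX$, with Huber pair $(A,A^+)$, such that~$B$ is \'etale over~$A$ and~$B^+$ is the integral closure of a finitely generated $A^+$-subalgebra of~$B$.
Every object is covered by standard open subspaces (\cite{Hu96}, Corollary~1.7.3).
In particular, the topos does not change if we only admit objects that are separated over~$\cX$, and we do so from now on.

A \emph{geometric point} of~$\cX$ is a morphism $\bar{y} \colon \xi = (\Spa(L,L^+),\{\eta\}) \to \cX$, where~$L^+$ is a valuation ring of an algebraically closed field~$L$ and~$\eta$ is the closed point.
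For $\cU \in \cX_\tau$, every point of~$|\cU|$ over $y = \bar{y}(\eta)$ comes from a lift of~$\bar{y}$, because the extensions of a valuation to an algebraic closure are conjugate.
Hence the functors $\cU \mapsto \Hom_\cX(\xi,\cU)$ form a conservative family of points of~$\cX_\tau$, and the condition $\cF_{\bar{y}} = 0$ depends only on~$y$.
If it holds, we say that~$\cF$ \emph{vanishes at}~$y$.

We use the following results on cohomology.
\begin{enumerate}
 \item[(A)] The cohomology of a spectral space commutes with filtered colimits, and so does $R^ng_*$ for a morphism~$g$ of pseudoadic spaces with spectral point sets.
 In particular, these functors preserve torsion.
 This is \cite{SGA4}, VI, \S~5.
 It applies because the objects with spectral point set generate the sites, are stable under fiber products and pullback, and are quasi-compact, \'etale maps being open.
 \item[(B)] Let $P = \lim P_i$ be a cofiltered limit of spectral spaces along spectral maps, with projections~$p_i$.
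 If $\cG = \colim p_i^*\cG_i$ for a compatible system of sheaves~$\cG_i$ on the~$P_i$, then $H^n(P,\cG) = \colim H^n(P_i,\cG_i)$ (\cite{Stacks}, Tag~0A37).
 Looking at stalks, one sees that for any~$\cG$ we may take $\cG_i = p_{i,*}\cG$.
 \item[(C)] Let $U \mapsto \tilde{U}$ be a functor from a site with finite limits to the \'etal\'e spaces over a topological space~$P$.
 Suppose that taking the fiber over any point of~$P$ gives a point of the site.
 Then the functor preserves finite limits and coverings, so it defines a morphism~$\pi$ from $\Shv(P)$ to the topos of the site (\cite{SGA4}, IV, 4.9).
 The sheaf $R^n\pi_*\cG$ is associated with $U \mapsto H^n(\tilde{U},\cG)$.
 \item[(D)] Let~$Y$ be a proper scheme over a henselian local ring and~$\cG$ a torsion sheaf on~$Y_\et$ that vanishes on the closed fiber.
 Then $H^n(Y_\et,\cG) = 0$ for all $n \ge 0$ (proper base change, \cite{SGA4}, XII, 5.5).
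\end{enumerate}

We end the section with two well-known properties of neighborhoods of geometric points.

\begin{lemma} \label{henselian}
 Let $(A,A^+)$ be the filtered colimit of the Huber pairs of the standard neighborhoods of a geometric point~$\bar{y}$ in~$\cX_\tau$.
 Then $(A,A^+)$ is local, its closed point maps to the base point of each neighborhood, and~$A^+$ is henselian.
\end{lemma}

\begin{proof}
 Let $(k,k^+)$ be the valued field of~$\bar{y}$.
 Shrinking neighborhoods to rational subsets, we see that an element of~$A$ is a unit if its image in~$k$ is nonzero, and that it lies in~$A^+$ if its image lies in~$k^+$.
 This gives the first two claims.

 Let $g \in A^+[T]$ be monic and let~$a$ be a simple root of~$g$ in the residue field of~$A^+$.
 As~$g$ splits over~$k^+$, we can lift~$a$ to a root $b \in k^+$.
 Choose a standard neighborhood $\Spa(B,B^+)$ such that~$g$ comes from a monic polynomial over~$B^+$.
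 Put $B' = B[T,1/g']/(g)$ and let~$B'^+$ be the integral closure of $B^+[T,1/g']$ in~$B'$.
 Then $\Spa(B',B'^+) \to \Spa(B,B^+)$ is \'etale, and its residue field extensions are unramified by Hensel's lemma.
 Via $T \mapsto b$ it defines a standard neighborhood of~$\bar{y}$.
 The image of~$T$ in~$A^+$ is a root of~$g$ lifting~$a$.
\end{proof}

\begin{lemma} \label{immersion}
 For a locally closed immersion $\iota \colon \cZ \to \cX$ and $K \in D^+(\cZ_\tau)$, the adjunction map $\iota^*R\iota_*K \to K$ is an isomorphism.
\end{lemma}

\begin{proof}
 As~$\iota^*$ is exact, it is enough to see that $\iota^*\iota_* \to \mathrm{id}$ is an isomorphism.
 So let~$\bar{y}$ be a geometric point of~$\cZ$.
 We show that the pullbacks $\cU \times_\cX \cZ$ of its neighborhoods in~$\cX_\tau$ are cofinal among its neighborhoods~$\cU'$ in~$\cZ_\tau$.

 Given~$\cU'$, we may assume after shrinking that~$\underline{\cZ}$ is defined by an ideal~$I$ in $\underline{\cX} = \Spa(A,A^+)$ and that~$\cU'$ is standard with Huber pair $(B',B'^+)$, where~$B'$ is \'etale over $A/I$ and~$B'^+$ is the integral closure of $A^+[b'_1,\ldots,b'_r]$.
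 Lift~$B'$ to an \'etale $A$-algebra~$B$ (\cite{Stacks}, Tag~04D1), lift the~$b'_i$ to $b_i \in B$, and let~$B^+$ be the integral closure of $A^+[b_1,\ldots,b_r]$.
 Put $\underline{\cU} = \Spa(B,B^+)$ and let~$|\cU|$ be the set of points over~$|\cX|$ that satisfy the ramification condition of~$\tau$.
 This condition is open, so $\cU \in \cX_\tau$, and $\cU \times_\cX \cZ = \cU'$.

 Moreover, two morphisms of neighborhoods $\cU \times_\cX \cZ \to \cU'$ agree near the base point, since the diagonal of an \'etale morphism is open.
 They therefore agree after shrinking~$\cU$.
\end{proof}

\section{Riemann-Zariski spaces and flags} \label{sect_flags}

Let~$L$ be an algebraically closed field.
Its valuation rings, including~$L$ itself, form a spectral space $\RZ(L)$, whose topology is generated by the quasi-compact open sets $\{V \mid a \in V\}$ for $a \in L$.
Monic polynomials over such a ring~$V$ split, so~$V$ is henselian with algebraically closed residue field.

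Given a local ring~$C$ and a homomorphism $h \colon C \to L$, we say that~$V$ \emph{dominates}~$C$ if~$h$ induces a local homomorphism $C \to V$.
We use Chevalley's extension theorem in the following form:
\begin{equation} \label{chevalley}
 \text{if $h(C) \subseteq V$, then some $V' \in \RZ(L)$ with $V' \subseteq V$ dominates~$C$.}
\end{equation}
Indeed, take for~$V'$ the preimage of a valuation ring of $V/\m_V$ dominating the image of~$C$.

\begin{proposition} \label{RZ_vanishing}
 Let~$C$ be a henselian local ring, $h \colon C \to L$ a homomorphism, and $P = \{V \in \RZ(L) \mid h(C) \subseteq V\}$.
 If a torsion sheaf~$\cG$ on~$P$ vanishes at all~$V$ dominating~$C$, then $H^n(P,\cG) = 0$ for all $n \ge 0$.
\end{proposition}

\begin{proof}
 A finite set $E \subseteq L$ defines a morphism $\Spec L \to (\mathbb{P}^1_C)^E$.
 Its scheme theoretic image~$Y_E$ is integral and proper over~$C$, and we have the center map $c_E \colon P \to Y_E$.
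 It is spectral because the preimage of an affine open $\Spec D$ is $\{V \mid D \subseteq V\}$, with~$D$ finitely generated over~$C$.
 Specializations lift along~$c_E$ by~\eqref{chevalley}, so~$c_E$ is closed.

 We recall why $P \to \lim_E Y_E$ is a homeomorphism.
 It is an embedding because $\{V \mid a \in V\}$ is the preimage of $Y_{\{a\}} \cap \mathbb{A}^1_C$.
 For a point $(y_E)$ of the limit, the union of the rings $\cO_{Y_E,y_E} \subseteq L$ contains~$a$ or~$a^{-1}$ for each $a \in L^\times$.
 So it is a valuation ring, and its centers are the~$y_E$.

 By~(B), any $\alpha \in H^n(P,\cG)$ therefore comes from the Zariski cohomology group $H^n(Y,\cG_Y)$ for some $Y = Y_E$, where $\cG_Y = c_{E,*}\cG$.
 The sheaf~$\cG_Y$ is torsion as~$c_E$ is spectral.
 It vanishes on the closed fiber of~$Y$, as~$c_E$ is closed and~$\cG$ vanishes over that fiber.
 By~(D), its pullback to~$Y_\et$ has no cohomology.
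 To conclude that $\alpha = 0$, it remains to factor~$c_E$ through the \'etale topos of~$Y$.

 For $Y' \to Y$ separated and \'etale and a $Y$-morphism $u \colon \Spec L \to Y'$, let $P(u)$ be the set of $V \in P$ such that~$u$ extends to $\Spec V$.
 It is open since~$Y'$ is locally of finite type over~$C$.
 The fiber of $\coprod_u P(u)$ over~$V$ is
 \[
  \Hom_Y(\Spec V,Y') = \Hom_Y(\Spec V/\m_V,Y').
 \]
 By~(C) we obtain a morphism $\Shv(P) \to \Shv(Y_\et)$.
 It pulls an open subscheme $Y' \subseteq Y$ back to $c_E^{-1}(Y')$, so it lifts~$c_E$.
\end{proof}

We now fix in addition a valuation ring~$L^+$ of~$L$.

\begin{definition}
 A \emph{flag} is a pair $q = (W,V)$ of valuation rings of~$L$ with $V \subseteq W \cap L^+$.
 For a homomorphism of Huber pairs $h \colon (A,A^+) \to (L,L^+)$ we let $Q(h)$ be the set of flags with $h(A) \subseteq W$ and $h(A^+) \subseteq V$.
 If $(A,A^+)$ is local, we say that~$q$ \emph{dominates} $(A,A^+)$ if~$W$ dominates~$A$ and~$V$ dominates~$A^+$.
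\end{definition}

Every set of flags carries the topology induced from $\RZ(L) \times \RZ(L)$.
The set $Q(h)$ is proconstructible in this product, hence spectral.
For a valuation ring~$V$ of~$L$ with $h(A^+) \subseteq V \subseteq L^+$ we put
\[
 \sigma(V) = (V \cdot h(A),V) \in Q(h),
\]
where $V \cdot h(A)$ is the ring of finite sums $\sum v_i h(a_i)$ with $v_i \in V$ and $a_i \in A$.

\begin{lemma} \label{domination}
 If $(A,A^+)$ is local and $V \subseteq L^+$ dominates~$A^+$, then $\sigma(V)$ dominates $(A,A^+)$.
\end{lemma}

\begin{proof}
 Let $a \in \m_A$.
 Since $aA \subseteq \m_A \subseteq \m_{A^+}$, every product $h(a)\sum v_i h(a_i) = \sum v_i h(aa_i)$ lies in~$\m_V$.
 So $h(a)$ is not a unit of $V \cdot h(A)$.
\end{proof}

\begin{proposition} \label{flag_vanishing}
 Let $(A,A^+)$ be local with~$A^+$ henselian.
 If a torsion sheaf~$\cG$ on $Q(h)$ vanishes at all flags dominating $(A,A^+)$, then $H^n(Q(h),\cG) = 0$ for all $n \ge 0$.
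\end{proposition}

\begin{proof}
 Let~$P$ be the space of Proposition~\ref{RZ_vanishing} for $C = A^+$, and let $\rho \colon Q(h) \to P$ be the projection $(W,V) \mapsto V$.
 The sheaf $\rho_*\cG$ vanishes outside the closed set $\{V \mid V \subseteq L^+\}$.
 For~$V$ in this set, the preimages of the neighborhoods of~$V$ form a basis of neighborhoods of $\sigma(V)$.
 Indeed, if $b = \sum v_i h(a_i) \in V \cdot h(A)$, then every $(W',V') \in Q(h)$ with $v_i \in V'$ for all~$i$ satisfies $b \in W'$.
 Thus
 \[
  (\rho_*\cG)_V = \cG_{\sigma(V)}.
 \]
 This description of the stalks is valid for all sheaves.
 Hence~$\rho_*$ is exact and $H^n(Q(h),\cG) = H^n(P,\rho_*\cG)$.
 By Lemma~\ref{domination}, Proposition~\ref{RZ_vanishing} applies to $\rho_*\cG$.
\end{proof}

\section{Flags and proper morphisms} \label{sect_proper}

We keep $(L,L^+)$ and write $\xi = (\Spa(L,L^+),\{\eta\})$.
A flag $q = (W,V)$ is a local Huber pair contained in $(L,L^+)$.
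We denote the closed point of $\Spa(W,V)$ by~$t_q$ and the image of~$\eta$ again by~$\eta$.
This gives a morphism of pseudoadic spaces
\[
 \xi \longrightarrow \cT_q := \big(\Spa(W,V),\overline{\{\eta\}}\big).
\]
For a geometric point $x \colon \xi \to \cX$ we define
\[
 Q(x) = \{\text{flags } q \mid x \text{ extends to a morphism } \cT_q \to \cX\}.
\]
By convexity, an extension $\Spa(W,V) \to \underline{\cX}$ of~$x$ is a morphism $\cT_q \to \cX$ as soon as it maps~$t_q$ into~$|\cX|$.

Suppose that~$\cX$ is affinoid and~$x$ is given by $h \colon (A,A^+) \to (L,L^+)$.
Then extensions are unique, and $Q(x)$ is the preimage of~$|\cX|$ under the map $Q(h) \to \Spa(A,A^+)$ that sends~$q$ to the image of~$t_q$.
This map is spectral: the preimage of $\{|a| \le |b| \ne 0\}$ is empty if $h(b) = 0$, and is otherwise defined by $h(b)^{-1} \in W$ and $h(a)/h(b) \in V$.
In particular, $Q(x)$ is proconstructible in $\RZ(L) \times \RZ(L)$.

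\begin{lemma} \label{specialization}
 Let $x \colon \xi \to \cX$ be a geometric point of a pseudoadic space.
 Every specialization $y \in |\cX|$ of $x(\eta)$ is the image of~$t_q$ under an extension $\cT_q \to \cX$ of~$x$, for some flag~$q$.
\end{lemma}

\begin{proof}
 The morphism~$x$ factors through every open neighborhood of~$y$.
 So it induces a homomorphism from the local pair $(\cO_{\cX,y},\cO^+_{\cX,y})$ to $(L,L^+)$.
 By~\eqref{chevalley} and Lemma~\ref{domination}, this pair is dominated by a flag $q = (W,V)$.
 The composition $\Spa(W,V) \to \Spa(\cO_{\cX,y},\cO^+_{\cX,y}) \to \underline{\cX}$ extends~$x$ and maps~$t_q$ to~$y$.
\end{proof}

\begin{lemma} \label{valuative}
 Let $f \colon \cX \to \cS$ be separated, $x \colon \xi \to \cX$ a geometric point, and $\cT_q \to \cS$ an extension of~$fx$.
 Then~$x$ has at most one extension to an $\cS$-morphism $\cT_q \to \cX$.
 If~$f$ is proper, it has exactly one.
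\end{lemma}

\begin{proof}
 Two extensions give a morphism $\cT_q \to \cX \times_\cS \cX$ that sends~$\eta$, and hence~$t_q$, to the diagonal.
 So they factor through a common affinoid open of~$\cX$ and are equal.

 Let~$f$ be proper and view~$x$ as a geometric point of $\cX \times_\cS \cT_q$.
 Its image has a specialization lying over~$t_q$.
 By Lemma~\ref{specialization} there are a flag $q' = (W',V')$ and an extension $\cT_{q'} \to \cX \times_\cS \cT_q$ whose projection to~$\cT_q$ sends~$t_{q'}$ to~$t_q$.
 This projection is compatible with~$\xi$, so it is given by local inclusions $W \subseteq W'$ and $V \subseteq V'$.
 Valuation rings of~$L$ are maximal for domination.
 Thus $q' = q$ and the projection is the identity.
\end{proof}

For the rest of the section let~$\cS$ be affinoid, $f \colon \cX \to \cS$ proper, and $x \colon \xi \to \cX$ a geometric point.
The case $\cX = \cS$ is allowed.
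By Lemma~\ref{valuative},
\[
 Q(x) = Q(fx),
\]
and for each point~$q$ of this spectral space the extension $\cT_q \to \cX$ is unique.
We write $c_x(q) \in |\cX|$ for the image of~$t_q$.
Then $fc_x = c_{fx}$, and by Lemma~\ref{specialization} the image of~$c_x$ is the closure of $x(\eta)$ in~$|\cX|$.

\begin{lemma} \label{pi}
 If $u \colon \xi \to \cU$ is a lift of~$x$ to an object of~$\cX_\tau$, then $Q(u)$ is open in $Q(x)$.
 The functor $\cU \mapsto \coprod_u Q(u)$, where~$u$ runs through these lifts, defines a morphism of topoi
 \[
  \pi_x \colon \Shv(Q(x)) \longrightarrow \Shv(\cX_\tau)
 \]
 with $f\pi_x = \pi_{fx}$.
 The stalk of $\pi_x^*\cF$ at~$q$ is the stalk of~$\cF$ at a geometric point over $c_x(q)$.
\end{lemma}

\begin{proof}
 We first check that~$c_x$ is continuous.
 Cover~$\cX$ by finitely many affinoid opens.
 By the discussion of the affinoid case, their preimages are proconstructible and~$c_x$ is spectral on each of them.
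 So~$c_x$ is continuous for the constructible topologies.
 It also preserves generalizations: if $q'=(W',V')$ generalizes $q=(W,V)$, then $W \subseteq W'$ and $V \subseteq V'$, so $\cT_{q'} \to \cX$ factors through~$\cT_q$.
 The preimage of a quasi-compact open set is thus constructible and stable under generalization, hence open.

 The set $Q(u)$ is the union of the corresponding sets for the standard open subspaces of~$\cU$ containing $u(\eta)$.
 So let~$\cU$ be standard, given by $(A,A^+) \to (B,B^+)$.
 Inside the open preimage of $\Spa(A,A^+)$ under~$c_x$, the set $Q(u)$ is defined by the conditions that finitely many generators of~$B$ over~$A$ map into~$W$ and finitely many elements of~$B^+$ map into~$V$.
 Hence it is open.

 By Lemma~\ref{valuative}, the fiber of $\coprod_u Q(u)$ over $q = (W,V)$ is $\Hom_\cX(\cT_q,\cU)$.
 Let $\xi_q \to \cT_q$ be the geometric point over~$t_q$ with valued field $(W/\m_W,V/\m_W)$.
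 Then
 \[
  \Hom_\cX(\cT_q,\cU) = \Hom_\cX(\xi_q,\cU).
 \]
 Indeed, morphisms on either side factor through any open subspace containing the image of the closed point, so we may take~$\cU$ to be standard.
 Then the equality holds because~$W$ is henselian and~$V$ is the preimage of $V/\m_W$.
 Now~(C) gives~$\pi_x$ and the description of the stalks.

 Finally, lifts of~$fx$ to $\cU \in \cS_\tau$ correspond to lifts of~$x$ to $\cU \times_\cS \cX$, and for $q \in Q(x)$ one extends to~$\cT_q$ if and only if the other does.
 This shows $f\pi_x = \pi_{fx}$.
\end{proof}

\begin{proposition} \label{pi_vanishing}
 Let~$\cG$ be a torsion sheaf on $Q(x)$ and $n \ge 0$.
 Then $R^n\pi_{x,*}\cG$ is torsion.
 If~$\cG$ vanishes on $c_x^{-1}(y)$ for a point $y \in |\cX|$, then $R^n\pi_{x,*}\cG$ vanishes at~$y$.
\end{proposition}

\begin{proof}
 If~$\cU$ is standard, then~$x$ has finitely many lifts~$u$ to~$\cU$, and each $Q(u)$ is proconstructible.
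 For a geometric point~$\bar{y}$ over~$y$ we get
 \[
  (R^n\pi_{x,*}\cG)_{\bar{y}} = \colim_\cU \ \bigoplus_u H^n(Q(u),\cG),
 \]
 where~$\cU$ runs through the standard neighborhoods of~$\bar{y}$.
 This group is torsion by~(A).

 Assume that~$\cG$ vanishes on $c_x^{-1}(y)$ and that the colimit contains an element $\alpha \ne 0$, represented on~$\cU_0$.
 For each standard neighborhood $\cU \to \cU_0$ consider the lifts~$u$ for which the component of~$\alpha$ in $H^n(Q(u),\cG)$ is nonzero.
 They form a cofiltered system of nonempty finite sets, so there is a compatible family $(u_\cU)$ of such lifts.
 By~(B),
 \begin{equation} \label{nonzero}
  H^n\Big(\bigcap_\cU Q(u_\cU),\cG\Big) \ne 0.
 \end{equation}
 The family $(u_\cU)$ defines a homomorphism $h \colon (A,A^+) \to (L,L^+)$ on the local pair of Lemma~\ref{henselian}.
 We claim that the intersection in~\eqref{nonzero} is $Q(h)$.
 It is clearly contained in $Q(h)$.
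 Conversely, for $q = (W,V) \in Q(h)$ the composition
 \[
  \Spa(W,V) \longrightarrow \Spa(A,A^+) \longrightarrow \underline{\cU}
 \]
 sends~$t_q$ to a specialization of $u_\cU(\eta)$ that generalizes the base point of~$\cU$.
 This point lies in~$|\cU|$ by convexity, so $q \in Q(u_\cU)$, and the claim follows.

 If~$q$ dominates $(A,A^+)$, the same composition sends~$t_q$ to the base point.
 Then $c_x(q) = y$ and $\cG_q = 0$.
 Hence~\eqref{nonzero} contradicts Proposition~\ref{flag_vanishing}.
\end{proof}

\section{The proper base change theorem}

We now transfer the vanishing property from~$\pi_x$ and~$\pi_{fx}$ to~$f$.

\begin{proposition} \label{key}
 Let $f \colon \cX \to \cS$ be proper and $s \in |\cS|$.
 If a torsion sheaf~$\cF$ on~$\cX_\tau$ vanishes at all points of~$|\cX|$ over~$s$, then $R^nf_*\cF$ vanishes at~$s$ for all $n \ge 0$.
\end{proposition}

\begin{proof}
 We may assume that~$\cS$ is affinoid, so that~$|\cX|$ is spectral.
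 Let~$\cC$ be the category of torsion sheaves on~$\cX_\tau$ that vanish at all points over~$s$.
 Fix a geometric point~$\bar{s}$ over~$s$ and put $T^n(\cF) = (R^nf_*\cF)_{\bar{s}}$.
 By induction we may assume that~$T^a$ is zero on~$\cC$ for all $a < n$, which is no condition if $n = 0$.
 As~$\cC$ is stable under quotients, the long exact sequence shows that~$T^n$ takes monomorphisms in~$\cC$ to injections.

 Suppose that $\cF \in \cC$ and $0 \ne \alpha \in T^n(\cF)$.
 For a closed subset $Z \subseteq |\cX|$ put $\cF_Z = \cF/j_!j^*\cF$, where~$j$ is the inclusion of the open complement.
 This sheaf has the same stalks as~$\cF$ over~$Z$ and vanishes elsewhere.
 For a chain of closed subsets~$Z_i$ with intersection~$Z$ we have $\cF_Z = \colim \cF_{Z_i}$.
 By~(A) and Zorn's lemma there is thus a minimal~$Z$ such that~$\alpha$ has nonzero image in $T^n(\cF_Z)$.
 It is nonempty.
 If $Z = Z_1 \cup Z_2$ with~$Z_1$ and~$Z_2$ closed, then $\cF_Z \to \cF_{Z_1} \oplus \cF_{Z_2}$ is a monomorphism, so $Z = Z_1$ or $Z = Z_2$ by minimality.
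 Hence~$Z$ is irreducible.

 Choose a geometric point~$x$ over the generic point of~$Z$ and put $\cG = \pi_x^*\cF_Z$.
 The kernel of the adjunction map $\cF_Z \to \pi_{x,*}\cG$ is killed by~$\pi_x^*$.
 So it vanishes on the image of~$c_x$, which is~$Z$.
 It also vanishes outside~$Z$, and therefore $\cF_Z \to \pi_{x,*}\cG$ is a monomorphism.

 The torsion sheaf~$\cG$ vanishes on $c_x^{-1}(f^{-1}(s)) = c_{fx}^{-1}(s)$.
 Consider the Leray spectral sequence
 \[
  E_2^{a,b} = T^a(R^b\pi_{x,*}\cG) \Longrightarrow (R^{a+b}\pi_{fx,*}\cG)_{\bar{s}}.
 \]
 By Proposition~\ref{pi_vanishing} for~$\cS$, its abutment is zero.
 By the same proposition for~$\cX$, all the sheaves $R^b\pi_{x,*}\cG$ belong to~$\cC$, so $E_2^{a,b} = 0$ for $a < n$.
 No nonzero differential enters or leaves the position $(n,0)$, and we obtain
 \[
  T^n(\cF_Z) \subseteq T^n(\pi_{x,*}\cG) = E_2^{n,0} = 0.
 \]
 This contradicts the choice of~$Z$.
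\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
 The assertion is local on~$\cS$ and~$\cS'$, so we may take both to be affinoid.
 Let~$K$ be the cone of $\cF \to R\iota_{\cX,*}\iota_\cX^*\cF$.
 It is bounded below, and its cohomology sheaves are torsion by~(A).
 By Lemma~\ref{immersion} they vanish on~$|\cX'|$, that is, at all points of~$|\cX|$ over~$|\cS'|$.
 Proposition~\ref{key} and the hypercohomology spectral sequence give $\iota_\cS^*Rf_*K = 0$.
 Now the base change homomorphism is the composition
 \[
  \iota_\cS^*Rf_*\cF \longrightarrow \iota_\cS^*Rf_*R\iota_{\cX,*}\iota_\cX^*\cF
  = \iota_\cS^*R\iota_{\cS,*}Rf'_*\iota_\cX^*\cF \longrightarrow Rf'_*\iota_\cX^*\cF.
 \]
 We have just seen that the first arrow is an isomorphism.
 The second is one by Lemma~\ref{immersion}.
\end{proof}

\begin{remark}
 Theorem~1.1 of \cite{Hue25} is the case of Theorem~\ref{main} where $\tau = t$, $\ch^+(\cS) = p > 0$, and~$\cF$ is $p$-torsion.
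 The closing remark of \cite{Hue25} raises the case of torsion that is invertible on~$\cX$.
 Theorem~\ref{main} covers this case for base change along locally closed immersions.
 We make no claim about other base changes.
\end{remark}

\end{document}
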